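\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\begin{center}
{\Large\bf Sharp Quantum Inequalities in Four Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
This paper answers two questions about ``quantum inequality'' restrictions on negative energy in four-dimensional Minkowski spacetime. First, we lower the constant in the standard worldline bound to its best possible value. For the massless scalar field the Fewster--Eveson constant $1/(16\pi^2)$ is replaced by $11/(270\pi^2)$. The best constants for the electromagnetic and massless Dirac fields are $11/(135\pi^2)$ and $17/(540\pi^2)$. Second, we average the energy density of the massless scalar field over a spatial region of size $L$, as well as over a short time $\tau$. The lowest possible average grows in magnitude only as $L^{-4}\ln(L/\tau)$, although the worldline bounds would allow $\tau^{-4}$. We find the exact coefficient of the logarithm, and so prove a conjecture of Ford, Helfer, and Roman.
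\end{abstract}

\section{Introduction}

The subject of this paper is the exact strength of the ``quantum inequalities (QIs)'' obeyed by free fields. Our starting point is Roman's essay \cite{Roman}, which describes the physical meaning of these bounds and lists a number of open problems. Later work is surveyed in the lectures of Fewster \cite{FewLect} and Fliss \cite{Fliss}. We work in 4D Minkowski spacetime with $\hbar=c=1$. Scalar fields are minimally coupled.

\subsection{Quantum Inequalities}

The energy density of a quantum field can be negative, but Ford realized that there are limits on how large and how long-lived such effects can be \cite{F78}. Let $\rho(t)$ be the expectation value of the normal-ordered energy density on an inertial worldline, with proper time $t$. For a Lorentzian sampling function, Ford and Roman \cite{FR} found
\begin{equation}
\frac{\tau}{\pi}\int\frac{\rho(t)\,dt}{t^2+\tau^2}\geq-\frac{3N}{32\pi^2\tau^4}\,,
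\label{eq:FR}
\end{equation}
where $N=1$ for the scalar field and $N=2$ for the electromagnetic (EM) field. For a general sampling function $g^2$ one has
\begin{equation}
\int g^2\rho\,dt\geq-C\int (g'')^2\,dt\,.
\label{eq:QI}
\end{equation}
This was proven with $C=N/(16\pi^2)$ by Fewster and Eveson \cite{FE} for the scalar field and by Pfenning \cite{Pf} for the EM field. Fewster and Mistry \cite{FM} obtained $C=1/(12\pi^2)$ for the massless Dirac field. The scalar and EM constants are still the ones in use \cite{Fliss,FLF}. In 2D the optimal bound was found by Flanagan \cite{Flan}, and extended to conformal field theories by Fewster and Hollands \cite{FH}. To our knowledge, the best value of $C$ in 4D has not been determined for any of these fields. We determine it in Section~\ref{sec:WL}.

\subsection{Spatial and Spacetime Averages}

In 4D, an average over space alone has no lower bound \cite{Helfer,FHR}. Ford, Helfer, and Roman \cite{FHR} gave explicit states, with momentum cutoff $\Lambda$, in which such an average diverges as $-\ln\Lambda$. They asked whether a faster divergence is possible. They also conjectured that the worst divergence in $\Lambda$ matches that of a spacetime average with sampling time $\tau=1/\Lambda$. Roman \cite{Roman} singled out the lack of a simple analytic spacetime-averaged QI as a central open problem.

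Explicit worldvolume bounds have since been derived (see, e.g., Refs.~\cite{FS,FFK,HKP}), but those known to us grow as a power of $1/\tau$. In Section~\ref{sec:ST} we show that the true growth is logarithmic, and we give its coefficient in closed form.

\section{The Best Constant in the Worldline QIs}
\label{sec:WL}

Let $g\geq0$ be smooth and compactly supported, and define
\[
I=\int (g'')^2\,dt\,,\qquad J=\int_{g>0}\frac{(g')^4}{g^2}\,dt\,.
\]
Our first result is the following. {\it In every Hadamard state, and for any mass $m\geq0$ of the scalar or Dirac field, Eq.~(\ref{eq:QI}) holds with}
\begin{equation}
C_{\rm scalar}=\frac{11}{270\pi^2}\,,\qquad
C_{\rm EM}=\frac{11}{135\pi^2}\,,\qquad
C_{\rm Dirac}=\frac{17}{540\pi^2}\,.
\label{eq:best}
\end{equation}
{\it For the massless fields, none of these constants can be lowered.}

For the scalar and EM fields we prove more. {\it For every real $\lambda$,}
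\begin{equation}
\int g^2\rho\,dt\geq-\frac{N}{720\pi^2}
\Big[3(7\lambda^2-18\lambda+15)\,I+\lambda(3\lambda-1)(7\lambda^2-7\lambda+6)\,J\Big].
\label{eq:family}
\end{equation}
The choice $\lambda=0$ is the Fewster--Eveson bound, and $\lambda=1/3$ gives Eq.~(\ref{eq:best}).

The usual proof of a QI splits the field into positive and negative frequencies and discards a positive term \cite{FE,Few00}. We make the split with respect to a different clock, whose rate depends on $g$. The idea of adapting the coordinate to the sampling function is Flanagan's \cite{Flan}, and the coordinate dependence of general QI bounds is discussed in Ref.~\cite{FS}. In 2D the change of clock is a symmetry of the theory. In 4D it is not, but the resulting bound can still be computed exactly.

\subsection{Changing the Clock}

For the scalar and EM fields the energy density is $\frac12\sum_j{:}\Phi_j^2{:}$. The $\Phi_j$ are $\partial_\mu\phi$ and $m\phi$, or the components of ${\bf E}$ and ${\bf B}$. On the worldline ${\bf x}=0$, let
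\[
W(t,t')=\tfrac12\sum_j\langle\Phi_j(t)\Phi_j(t')\rangle\,.
\]
This is a distribution of positive type. Its vacuum value is
\begin{equation}
W_0(t,t')=\frac{N}{4\pi^2}\int_m^\infty\omega^2\sqrt{\omega^2-m^2}\;e^{-i\omega(t-t')}\,d\omega\,,
\label{eq:W0}
\end{equation}
which equals $(3N/2\pi^2)(t-t'-i0)^{-4}$ when $m=0$. In a Hadamard state $w=W-W_0$ is smooth and symmetric, and $w(t,t)=\rho(t)$.

Fix $\epsilon>0$ and a real $\chi\in C_0^\infty$ which equals 1 near the support of $g$. Put $G=g+\epsilon$ and $\mu=1-3\lambda$. Define a new time $s$ and a weight $h$ by
\begin{equation}
\dot t=G^{2\lambda}\,,\qquad h=\chi\,G^{\mu}\,.
\label{eq:clock}
\end{equation}
Dots denote $d/ds$, and primes on $g$, $G$ and $\chi$ denote $d/dt$. The map $s\mapsto t$ is a diffeomorphism of the line, and $h^2\dot t^{\,3}=(g+\epsilon\chi)^2$.

For any kernel $K$, write
\[
K[\alpha]=\iint ds\,ds'\,e^{-i\alpha(s-s')}\,h(s)\dot t(s)^2\,h(s')\dot t(s')^2\,K\big(t(s),t(s')\big)\,.
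\]
Then $W[\alpha]\geq0$, and $w[\alpha]$ is even in $\alpha$. Fourier inversion gives
\begin{equation}
\int(g+\epsilon\chi)^2\rho\,dt=\frac1\pi\int_0^\infty w[\alpha]\,d\alpha
\geq-\frac1\pi\int_0^\infty W_0[\alpha]\,d\alpha\,.
\label{eq:basic}
\end{equation}
Each frequency in Eq.~(\ref{eq:W0}) makes a non-negative contribution to $W_0[\alpha]$, and its weight is largest when $m=0$. It is therefore enough to evaluate the right side for $m=0$.

Let
\[
y(s,s')=\frac{t(s)-t(s')}{\sqrt{\dot t(s)\dot t(s')}}\,,\qquad
U(x)=\int ds\;h(s)h(s+x)\left[\frac{x}{y(s+x,s)}\right]^4 .
\]
The function $U$ is smooth, even and compactly supported, and
\[
W_0[\alpha]=\frac{3N}{2\pi^2}\int dx\,e^{-i\alpha x}\,\frac{U(x)}{(x-i0)^4}\,.
\]
We now separate the singular terms, as Fewster and Thompson did for stationary worldlines \cite{FT}. If $U=U_0+U_2x^2+U_4x^4+\cdots$, then
\[
\frac{U(x)}{(x-i0)^4}=\frac{U_0}{(x-i0)^4}+\frac{U_2}{(x-i0)^2}+R(x)\,.
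\]
The Fourier transforms of the first two terms vanish for $\alpha>0$. The remainder $R$ is smooth and even, and it is integrable together with all its derivatives. Hence $\pi^{-1}\int_0^\infty\hat R\,d\alpha=R(0)=U_4$, and
\begin{equation}
\int(g+\epsilon\chi)^2\rho\,dt\geq-\frac{3N}{2\pi^2}\,U_4\,.
\label{eq:U4bound}
\end{equation}

\subsection{Evaluating the Bound}

Both $\dot t^{-1/2}$ and $t\,\dot t^{-1/2}$ solve $\ddot y+Vy=0$, where
\[
V=-\dot t^{1/2}\,\frac{d^2}{ds^2}\,\dot t^{-1/2}
\]
is half the Schwarzian derivative of $t(s)$. So $y(s+x,s)$, as a function of $x$, is the solution with value 0 and slope 1 at $x=0$. Its Taylor series is
\begin{equation}
y=x-\frac{V}{6}x^3-\frac{\dot V}{12}x^4+\frac{V^2-3\ddot V}{120}x^5+\cdots\,.
\label{eq:y}
\end{equation}
It follows that
\[
(x/y)^4=1+\tfrac23Vx^2+\tfrac13\dot Vx^3+\big(\tfrac{11}{45}V^2+\tfrac1{10}\ddot V\big)x^4+\cdots\,.
\]
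Multiply by $h(s)h(s+x)$, take the coefficient of $x^4$, and integrate by parts. The result is
\begin{equation}
U_4=\int ds\left[\frac1{24}\ddot h^2-\frac13V\dot h^2+\frac{11}{45}V^2h^2+\frac1{10}V\,\frac{d^2(h^2)}{ds^2}\right].
\label{eq:U4}
\end{equation}

Off the support of $g$ we have $G=\epsilon$ and $V=0$. That region contributes $\frac1{24}\epsilon^2\int(\chi'')^2dt$ to $U_4$. On the support of $g$, put $X=G''/G$ and $Y=(G'/G)^2$. Equation~(\ref{eq:clock}) gives $ds=G^{-2\lambda}dt$ and
\begin{align*}
V&=\lambda G^{4\lambda}\big[X+(\lambda-1)Y\big]\,, &
\dot h^2&=\mu^2G^{2-2\lambda}\,Y\,,\\
\ddot h&=\mu G^{1+\lambda}\big[X-\lambda Y\big]\,, &
\frac{d^2(h^2)}{ds^2}&=2\mu G^{2-2\lambda}\big[X+(1-4\lambda)Y\big]\,.
\end{align*}
Only three integrals occur:
\[
\int G^2X^2dt=I\,,\qquad\int G^2Y^2dt\equiv J_\epsilon\,,\qquad\int G^2XY\,dt=\tfrac13J_\epsilon\,.
\]
The last follows by integrating the derivative of $(G')^3/G$. With the Cauchy--Schwarz inequality it gives the known estimate $J_\epsilon\leq9I$. Thus $J_\epsilon$ increases to a finite limit $J$ as $\epsilon\to0$.

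Over the support of $g$, the integrals in Eq.~(\ref{eq:U4}) are
\begin{align*}
\int\ddot h^2\,ds&=\mu^2\big[I+\lambda(\lambda-\tfrac23)J_\epsilon\big]\,,\\
\int V\dot h^2\,ds&=\lambda\mu^2(\lambda-\tfrac23)J_\epsilon\,,\\
\int V^2h^2\,ds&=\lambda^2\big[I+(\lambda-1)(\lambda-\tfrac13)J_\epsilon\big]\,,\\
\int V\,\frac{d^2(h^2)}{ds^2}\,ds&=2\lambda\mu\big[I-(2\lambda-1)^2J_\epsilon\big]\,.
\end{align*}
Adding them with their coefficients, we find
\[
U_4=\frac{7\lambda^2-18\lambda+15}{360}\,I
+\frac{\lambda(3\lambda-1)(7\lambda^2-7\lambda+6)}{1080}\,J_\epsilon+O(\epsilon^2)\,.
\]
Letting $\epsilon\to0$ in Eq.~(\ref{eq:U4bound}) proves Eq.~(\ref{eq:family}).

\subsection{The Dirac Field}

Here the energy density is $\frac i2{:}(\psi^\dagger\partial_t\psi-\partial_t\psi^\dagger\,\psi){:}$, summed over spinor components. Take $\lambda=1/3$, so that $h=\chi$, and define
\[
\Psi_\alpha=\int ds\,e^{i\alpha s}\,h\,\dot t^{3/2}\,\psi\big(t(s)\big)\,.
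\]
Derivatives of the real factor $h\dot t^{3/2}$ cancel in the energy density, so Parseval's theorem gives
\[
\int(g+\epsilon\chi)^2\rho\,dt=\int\frac{d\alpha}{2\pi}\,\alpha\,\langle{:}\Psi_\alpha^\dagger\Psi_\alpha{:}\rangle\,.
\]
Positivity and the anticommutation relations imply
\[
-\langle\Psi_\alpha^\dagger\Psi_\alpha\rangle_0\leq\langle{:}\Psi_\alpha^\dagger\Psi_\alpha{:}\rangle\leq\langle\Psi_\alpha\Psi_\alpha^\dagger\rangle_0\,.
\]
We use the left inequality for $\alpha>0$ and the right one for $\alpha<0$.

After the sum over components, both vacuum two-point functions equal $\pi^{-2}\int_m^\infty\omega\sqrt{\omega^2-m^2}\,e^{-i\omega(t-t')}d\omega$. Again the worst case is $m=0$, where this is $2i\pi^{-2}(t-t'-i0)^{-3}$. Define $\tilde U$ as we did $U$, but with the power 3 in place of 4. The regular part of $\tilde U(x)/(x-i0)^3$ is an odd function $\tilde R$ with slope $\tilde U_4$ at the origin, and all its derivatives of positive order are integrable. Therefore
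\[
\int(g+\epsilon\chi)^2\rho\,dt\geq-\frac{2i}{\pi^3}\int_0^\infty\alpha\,\hat{\tilde R}(\alpha)\,d\alpha=-\frac{2}{\pi^2}\,\tilde U_4\,.
\]
By Eq.~(\ref{eq:y}), the coefficient of $x^4$ in $(x/y)^3$ is $\frac{17}{120}V^2+\frac3{40}\ddot V$. Now $h=1$ near the support of $V$, and $\int V^2ds=I/9$. Hence $\tilde U_4=17I/1080+O(\epsilon^2)$, which gives the Dirac constant in Eq.~(\ref{eq:best}).

\subsection{States Which Approach the Bound}

We now show that the constants cannot be lowered when $m=0$. Our states imitate, on the worldline, the conformal vacuum of the Milne universe, whose energy density is known to be negative and proportional to $t^{-4}$ (see Ref.~\cite{Bunch}). That state is singular on the light cone, so we construct smooth approximations to it.

At ${\bf x}=0$, the field $\partial_t\phi$ involves only $s$-waves, and the components of $\nabla\phi$ involve only the three $p$-waves. Similarly ${\bf E}$ and ${\bf B}$ involve only the six dipole waves. Thus $\rho=\sum_jc_j\langle{:}O_j^2{:}\rangle$ with $\sum_jc_j=N/(4\pi^2)$, where the $O_j$ are independent copies of
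\[
O(t)=\int_0^\infty\omega^{3/2}\big[a(\omega)e^{-i\omega t}+a^\dagger(\omega)e^{i\omega t}\big]d\omega\,,
\qquad[a(\omega),a^\dagger(\omega')]=\delta(\omega-\omega')\,.
\]
We put each copy in the same state, and leave all other modes in the vacuum.

Introduce canonical Mellin modes by $a(\omega)=(2\pi)^{-1/2}\int\omega^{-1/2+i\nu}b_\nu\,d\nu$. Squeeze each pair $(\nu,-\nu)$ by an amount $r(\nu)$, which is even, bounded and compactly supported:
\[
\langle b_\nu^\dagger b_{\nu'}\rangle=\sinh^2r\;\delta(\nu-\nu')\,,\qquad
\langle b_\nu b_{\nu'}\rangle=-\sinh r\cosh r\;\delta(\nu+\nu')\,.
\]
Here and below, $\theta$ is a smooth non-increasing function on $[0,\infty)$ which equals 1 on $[0,1]$ and 0 on $[2,\infty)$. Let $\zeta(\omega)=\theta(\omega/n)-\theta(n\omega)$. Mix $a$ with an auxiliary field $a_0$ in its vacuum, by the substitution $a\to\zeta a+\sqrt{1-\zeta^2}\,a_0$. This preserves the commutation relations, so it defines a new state. It multiplies the normal-ordered kernels by $\zeta(\omega)\zeta(\omega')$. These kernels are now bounded and compactly supported in frequency, so the new state is Hadamard.

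Repeated integration by parts shows that, for ${\rm Re}\,z>0$,
\begin{equation}
\int_0^\infty\zeta(\omega)\,\omega^{z-1}e^{-i\omega t}d\omega\;\longrightarrow\;\Gamma(z)(it)^{-z}\qquad(n\to\infty)\,,
\label{eq:mellin}
\end{equation}
locally uniformly in $z$ and in $t>0$. Taking $z=2+i\nu$, we obtain
\[
\langle{:}O^2{:}\rangle\longrightarrow\frac{2}{t^4}\int_0^\infty\frac{\nu(1+\nu^2)}{\sinh\pi\nu}
\big[\sinh^2r\,\cosh\pi\nu-\sinh r\cosh r\big]d\nu\,.
\]
Choose $\tanh r=e^{-\pi|\nu|}$ for $1/\nu_0<|\nu|<\nu_0$, and $r=0$ otherwise. On this range the bracket equals $-\frac12e^{-\pi\nu}$. Letting $\nu_0\to\infty$, we get
\begin{equation}
\rho(t)\longrightarrow-\frac{N}{2\pi^2t^4}\int_0^\infty\frac{\nu+\nu^3}{e^{2\pi\nu}-1}\,d\nu=-\frac{11N}{480\pi^2t^4}\,.
\label{eq:milne}
\end{equation}

The Dirac case is similar. Each of the four components of $\psi$ is an independent copy of $(2\pi)^{-1}\int_0^\infty\omega\,[a(\omega)e^{-i\omega t}+c^\dagger(\omega)e^{i\omega t}]\,d\omega$, with fermionic $a$ and $c$. Call their Mellin modes $b_\nu$ and $d_\nu$. We smooth with $\zeta$ as before, and use Eq.~(\ref{eq:mellin}) with $z=\frac32+i\nu$ (and $z=\frac52+i\nu$ for the time derivative). In the limit, the component becomes $\int\gamma_\nu\,t^{-3/2-i\nu}\,\xi_\nu\,d\nu$, where
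\[
\xi_\nu=\frac{e^{\pi\nu/2}b_\nu-ie^{-\pi\nu/2}d_{-\nu}^\dagger}{\sqrt{2\cosh\pi\nu}}\,,\qquad
|\gamma_\nu|^2=\frac{\nu^2+\frac14}{4\pi^2}\,.
\]
The vacuum occupation of $\xi_\nu$ is $(e^{2\pi\nu}+1)^{-1}$. For $|\nu|<\nu_0$, rotate the pair $(b_\nu,d_{-\nu}^\dagger)$ so that $\xi_\nu$ is empty when $\nu>0$ and filled when $\nu<0$. As $n\to\infty$ and then $\nu_0\to\infty$,
\begin{equation}
\rho(t)\longrightarrow-\frac{2}{\pi^2t^4}\int_0^\infty\frac{\nu(\nu^2+\frac14)}{e^{2\pi\nu}+1}\,d\nu=-\frac{17}{960\pi^2t^4}\,.
\label{eq:milneD}
\end{equation}

Write the limit in Eq.~(\ref{eq:milne}) or (\ref{eq:milneD}) as $-\rho_1/t^4$. The convergence is uniform on compact subsets of $t>0$. Any constant $C$ for which Eq.~(\ref{eq:QI}) holds must therefore satisfy $C\,I\geq\rho_1\int g^2t^{-4}dt$ for all $g\geq0$ supported in $t>0$.

We use the trial functions familiar from Rellich's inequality, $g=t^{3/2}\varphi(\ell^{-1}\ln t)$, with $0\leq\varphi\in C_0^\infty$ and $\int\varphi^2=1$. For these,
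\[
\int g^2t^{-4}dt=\ell\,,\qquad I=\tfrac9{16}\,\ell+O(1)\qquad(\ell\to\infty)\,.
\]
Hence $C\geq16\rho_1/9$. These are exactly the three values in Eq.~(\ref{eq:best}).

\subsection{What the Bounds Do and Do Not Say}

1) {\it Sampling functions with tails are allowed.} Suppose $g\geq0$ is smooth, $g$, $g'$ and $g''$ are square integrable, and $g^2\rho$ is integrable. Apply the bounds to $g(t)\,\theta(|t|/n)^2$ and let $n\to\infty$. Both $I$ and $J$ converge, so the bounds still hold.

2) {\it The best constant need not give the best bound for a particular $g$.} For example, $\lambda=1$ in Eq.~(\ref{eq:family}) gives
\[
\int g^2\rho\,dt\geq-\frac{N}{60\pi^2}\,(I+J)\,.
\]
The Lorentzian has $I=27/(128\tau^4)$ and $J=3/(128\tau^4)$, so that
\begin{equation}
\frac{\tau}{\pi}\int\frac{\rho(t)\,dt}{t^2+\tau^2}\geq-\frac{N}{256\pi^2\tau^4}\,.
\end{equation}
This is 24 times stronger than Eq.~(\ref{eq:FR}), and $27/8$ times stronger than the Fewster--Eveson bound. A numerical extrapolation of vacuum moments \cite{FFR} suggests that the optimal Lorentzian bound is stronger still, but it does not prove such a bound.

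3) {\it Negative energy of a given duration is more tightly limited.} On an interval of length $T$, the infimum of $I/\int g^2dt$ is about $500.56/T^4$ \cite{FLF}. The minimizer is the lowest mode of a clamped beam, which is non-negative. So the scalar energy density cannot stay below $-2.07/T^4$ throughout the interval. The previous figure was $-3.17/T^4$ \cite{FewLect}.

4) {\it The function $g$ is the non-negative square root of the sampling function.} The earlier proofs also allow $g$ to change sign. We make no claim for that case.

\section{Spacetime-Averaged QIs}
\label{sec:ST}

We now restrict attention to the massless scalar field. Let $f(t)\geq0$ and $F({\bf x})\geq0$ be Schwartz functions with unit integral, and let $L$ be the width of $F$. We assume that
\begin{equation}
\int\frac{|\partial^\beta F|^2}{F}\,d^3x<\infty\qquad\hbox{for }2\leq|\beta|\leq4\,.
\label{eq:hyp}
\end{equation}
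The derivatives of $F$ vanish almost everywhere on its zero set, and such quotients are taken to be zero there. The condition holds for Gaussians, and for the eighth power of any real function in $C_0^\infty$. With $f_\tau(t)=f(t/\tau)/\tau$, define
\[
Q_\tau=\int dt\,d^3x\;f_\tau(t)\,F({\bf x})\;{:}T_{00}(t,{\bf x}){:}\,,
\]
and let $Q_0$ be the purely spatial average at $t=0$. In this section a ``state'' is a density matrix on Fock space with finite mean energy and particle number.

Our second result involves the positive number
\begin{equation}
\kappa=\frac{1}{960\pi^2}\int\frac{3(\nabla^2F)^2+\sum_{i,j}(\partial_i\partial_jF)^2}{F}\,d^3x\,.
\label{eq:kappa}
\end{equation}
{\it For each $\kappa'>\kappa$ there is a constant $C'$, independent of the state and of $\tau$, such that}
\begin{equation}
\langle Q_\tau\rangle\geq-\kappa'\ln(L/\tau)-C'\qquad(0<\tau\leq L)\,.
\label{eq:STQI}
\end{equation}
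{\it The coefficient is sharp, and it also governs the spatial average:}
\begin{equation}
\lim_{\tau\to0}\frac{\inf\langle Q_\tau\rangle}{\ln(L/\tau)}
=\lim_{\Lambda\to\infty}\frac{\inf_\Lambda\langle Q_0\rangle}{\ln(\Lambda L)}=-\kappa\,.
\label{eq:limit}
\end{equation}
Here $\inf$ runs over all states, and $\inf_\Lambda$ over states whose particles all have momentum at most $\Lambda$.

Thus the logarithm found in Ref.~\cite{FHR} is the worst possible divergence, and the relation conjectured there is true, with equal coefficients. For a Gaussian, $F\propto e^{-|{\bf x}|^2/2L^2}$, Eq.~(\ref{eq:kappa}) gives
\[
\inf\langle Q_\tau\rangle\sim-\frac{\ln(L/\tau)}{32\pi^2L^4}\,.
\]
Physically, the magnitude $\tau^{-4}$ which a single observer may see cannot be seen by all the observers in a much larger region at once.

The proof of the lower bound shows that second-order perturbation theory in the pair-creation term is correct to leading order. Bounds of this general kind are used in the theory of the Bose gas \cite{NNS,NNRT}, and we borrow that point of view. We give a direct argument, which requires no energy gap and allows $F$ to vanish. From now on $L=1$.

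\subsection{Reduction to Squeezed Modes}

Represent one-particle states in $L^2(\mathbb R^3,d^3x)$. Let ${\bf D}=-i\nabla$, $\omega=|{\bf D}|$ and ${\bf n}={\bf D}/\omega$. We use the same letters for the corresponding functions of the momentum ${\bf k}$. Write $(u,v)=\int uv\,d^3x$, without complex conjugation. The trace norm is $\|\cdot\|_1$ and the Hilbert--Schmidt (HS) norm is $\|\cdot\|_2$.

In terms of annihilation operators $c({\bf x})$, a state has the kernels $\gamma({\bf x},{\bf y})=\langle c^\dagger({\bf y})c({\bf x})\rangle$ and $K({\bf x},{\bf y})=\langle c({\bf x})c({\bf y})\rangle$. The mode expansion of the field gives
\begin{equation}
\langle Q_\tau\rangle=\Tr(A_\tau\gamma)+{\rm Re}\,\Tr(B_\tau K)\,.
\label{eq:AB}
\end{equation}
The operators $A_\tau$ and $B_\tau$ have the momentum-space kernels
\begin{align}
A_\tau({\bf k},{\bf k}')&=\frac{\hat F({\bf q})}{(2\pi)^3}\,\frac{\sqrt{\omega\omega'}}2\,(\cos\vartheta+1)\,\hat f\big(\tau(\omega'-\omega)\big)\,,\nonumber\\
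B_\tau({\bf k},{\bf k}')&=\frac{\hat F({\bf q})}{(2\pi)^3}\,\frac{\sqrt{\omega\omega'}}2\,(\cos\vartheta-1)\,\hat f\big(\tau(\omega+\omega')\big)\,,
\label{eq:kernels}
\end{align}
where ${\bf q}={\bf k}-{\bf k}'$, $\cos\vartheta={\bf n}\cdot{\bf n}'$, and $\hat f(\nu)=\int fe^{-i\nu t}dt$. (The pair in $B_\tau$ has momenta $-{\bf k}$ and ${\bf k}'$.)

For a mode $u$ of finite energy, define
\[
a=\langle u,A_\tau u\rangle\,,\qquad b=|(u,B_\tau u)|\,.
\]
The classical solution with amplitude $u$ has averaged energy density $a+{\rm Re}\,(u,B_\tau u)$. This is non-negative for every choice of the phase of $u$, so $b\leq a$. We claim that in every state
\begin{equation}
\langle Q_\tau\rangle\geq-\frac12\,\sup\sum_j\delta(u_j)\,,\qquad
\delta=a-\sqrt{a^2-b^2}\,,
\label{eq:modes}
\end{equation}
where the supremum is over finite orthonormal families of finite-energy modes.

To see this, restrict Eq.~(\ref{eq:AB}) to the first $n$ eigenvectors of $\gamma$ with nonzero eigenvalue. These have finite energy. The first trace converges to its full value as $n\to\infty$. The Cauchy--Schwarz inequality gives $\|K\bar v\|^2\leq(1+\|\gamma\|)\langle v,\gamma v\rangle$, so the restrictions of $K$ converge to $K$ in HS norm. Since $B_\tau$ is HS for $\tau>0$, the second trace converges too.

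It therefore suffices to treat finitely many modes. After adding an arbitrarily small multiple of the number operator, we have a positive-definite oscillator Hamiltonian. Its ground state is proportional to $\exp(\sum Z_{ij}c_i^\dagger c_j^\dagger)|0\rangle$, with $Z$ symmetric. By Takagi's factorization, $Z$ is diagonal in a suitable orthonormal basis $u_j$. The ground state is then a product of one-mode squeezed states, and terms which couple different modes have zero expectation value. A mode with squeeze parameter $r$ contributes at least
\[
a\sinh^2r-b\sinh r\cosh r\geq-\delta/2\,.
\]
This proves Eq.~(\ref{eq:modes}). The same proof applies at $\tau=0$ if the states and the modes are confined to $\omega\leq\Lambda$.

\subsection{Estimating the Pair Term}

Fix $0<\epsilon\leq1/4$. A large constant $M\geq1$ will be chosen below, and we set
\[
\Lambda=2M\tau^{-1-\epsilon}\,,\qquad\chi=\theta(\omega/\Lambda)-\theta(\omega/M)\,.
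\]
The symbol $O(1)$ denotes a quantity bounded independently of $\tau\leq1$ and of the modes. It may depend on $\epsilon$, $M$, $f$ and $F$.

We need a test for the trace class. If $R$ has momentum kernel $R({\bf k},{\bf k}')$, then
\begin{equation}
\|R\|_1\leq{\rm const}\;\big\|(1+\omega'^2)(1-\nabla_{{\bf k}'}^2)R\,\big\|_{L^2(d^3k\,d^3k')}\,.
\label{eq:test}
\end{equation}
Indeed, $R$ is the product of $R(1+|{\bf x}|^2)(1+\omega^2)$, whose HS norm appears on the right, and $(1+\omega^2)^{-1}(1+|{\bf x}|^2)^{-1}$, which is HS in three dimensions.

1) {\it Low and high frequencies have bounded trace norm.} For $B_0\,\theta(\omega/M)$, first remove the factors $\sqrt{\omega'}$ and ${\bf n}'$, which act as bounded operators on the right. Equation~(\ref{eq:test}) then shows that the operator is trace class. For $B_\tau[1-\theta(\omega/\Lambda)]$, note that $\omega'\geq\Lambda$ implies $\tau\omega'\geq\omega'^{\,\epsilon/(1+\epsilon)}$. The factor $\hat f$ in Eq.~(\ref{eq:kernels}) and its derivatives therefore decay faster than any power of $\omega'$, uniformly in $\tau$. By Eq.~(\ref{eq:test}), the trace norm is $O(1)$.

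2) {\it The intermediate frequencies factorize.} We use the identity
\[
\frac{\sqrt{\omega\omega'}}2(\cos\vartheta-1)=\sqrt\omega\;\frac{1+\cos\vartheta}2\,\Big[-\sqrt{\omega'}\,\tan^2\frac\vartheta2\Big]\,.
\]
Let $P=\sum_{2\leq|\beta|\leq4}{\bf q}^\beta\sigma_\beta({\bf k}')$ be the fourth-order Taylor polynomial of the bracket in ${\bf q}$, at fixed ${\bf k}'$. Each $\sigma_\beta$ is smooth for ${\bf k}'\neq0$ and homogeneous of degree $\frac12-|\beta|$. The quadratic part of $P$ is
\[
-\frac{|{\bf q}|^2-({\bf q}\cdot{\bf n}')^2}{4\,\omega'^{3/2}}\,.
\]
Replace the bracket by $P$. For $\omega'\geq1$, the error in the whole expression is bounded by $\omega'^{-4}$ times a polynomial in $|{\bf q}|$, and so are its first two derivatives in ${\bf k}'$ at fixed ${\bf k}$. For $|{\bf q}|\leq\omega'/2$ this follows from Taylor's theorem and homogeneity. For $|{\bf q}|\geq\omega'/2$ it holds because the left side and the approximation are each polynomially bounded in $|{\bf q}|$.

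Since $\hat F$ is a Schwartz function, Eq.~(\ref{eq:test}) applies to the error. Writing $n_0=1$, we have
\begin{equation}
B_0\,\chi=\frac12\sum_{\mu=0}^3\omega^{1/2}n_\mu\,Z\,n_\mu+R_1\,,\qquad
Z=\sum_\beta({\bf D}^\beta F)\,\sigma_\beta({\bf D})\,\chi\,,
\label{eq:factor}
\end{equation}
with $\|R_1\|_1=O(1)$. The reason for this form is that
\[
a_0(u)\equiv\langle u,A_0u\rangle=\frac12\sum_\mu\big\|F^{1/2}\omega^{1/2}n_\mu u\big\|^2\,.
\]

For a function $\eta({\bf x})$ with $0\leq\eta\leq1$, put
\[
z_\eta(u)^2=\frac12\sum_\mu\big\|\eta F^{-1/2}Z\,n_\mu u\big\|^2\,.
\]
Then Eq.~(\ref{eq:factor}) and the Cauchy--Schwarz inequality give
\begin{equation}
|(u,B_0\chi u)|\leq\sqrt{a_0}\;(z_\eta+z_{1-\eta})+|(u,R_1u)|\,.
\label{eq:CS}
\end{equation}

3) {\it The factor $Z$ produces the logarithm.} Since $\frac12\sum_\mu n_\mu^2=1$, any orthonormal family satisfies $\sum_jz_\eta(u_j)^2\leq\|\eta F^{-1/2}Z\|_2^2$. In $Z$ all functions of ${\bf x}$ stand to the left. The squared HS norm is therefore the integral of the squared modulus of the symbol, with measure $d^3x\,d^3k/(2\pi)^3$. The leading term of the symbol of $Z$ is
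\[
\frac{S\,\chi}{4\,\omega^{3/2}}\,,\qquad S({\bf x},{\bf n})=\nabla^2F-\sum_{i,j}n_in_j\,\partial_i\partial_jF\,.
\]
The other terms fall off faster in $\omega$, and by Eq.~(\ref{eq:hyp}) they contribute $O(1)$. Hence
\begin{equation}
\sum_jz_\eta(u_j)^2\leq4\kappa_\eta\ln\Lambda+O(1)\,,\qquad
\kappa_\eta=\frac1{128\pi^2}\int\eta^2\,\frac{\overline{S^2}}{F}\,d^3x\,,
\label{eq:log}
\end{equation}
where a bar denotes the average over directions ${\bf n}$. One finds
\[
\overline{S^2}=\frac2{15}\Big[3(\nabla^2F)^2+\sum_{i,j}(\partial_i\partial_jF)^2\Big]\,.
\]
So $\kappa_\eta\leq\kappa$, with equality for $\eta=1$. We now choose $\eta$ smooth, with compact support in $\{F>0\}$, and such that $\kappa_{1-\eta}\leq\epsilon^3$.

4) {\it Where $F$ is positive, the pair term is relatively small.} We can write
\[
\eta F^{-1/2}Z=\sum_\beta\eta_\beta({\bf x})\,d_\beta({\bf D})\,\omega^{1/2}\,,
\]
where $\eta_\beta=\eta F^{-1/2}{\bf D}^\beta F$ lies in $C_0^\infty$, and $d_\beta=\sigma_\beta\chi\,\omega^{-1/2}$ is bounded by a constant times $M^{-2}$. Choose $\tilde\eta\in C_0^\infty(\{F>0\})$ equal to 1 near the support of $\eta$. Insert $1=\tilde\eta+(1-\tilde\eta)$ between $d_\beta$ and $\omega^{1/2}$.

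Since $|\tilde\eta|\leq{\rm const}\,F^{1/2}$, the first piece contributes at most ${\rm const}\,M^{-2}\sqrt{a_0}$ to $z_\eta$. The constant is independent of $M$ and $\Lambda$, and we fix $M$ so that this contribution is at most $\epsilon\sqrt{a_0}$.

In the second piece, the supports of $\eta_\beta$ and $1-\tilde\eta$ are a positive distance apart. The $p$-th derivatives of $d_\beta$ are $O(\omega^{-2-p})$, uniformly in $\Lambda$. Integration by parts then shows that $\eta_\beta\,d_\beta\,(1-\tilde\eta)$ has a Schwartz kernel, uniformly in $\Lambda$. Its product with $\omega^{1/2}$ has HS norm $O(1)$. We conclude that
\begin{equation}
z_\eta\leq\epsilon\sqrt{a_0}+z_*\,,\qquad\sum_jz_*(u_j)^2=O(1)\,.
\label{eq:small}
\end{equation}

\subsection{The Lower Bound}

Let $u_t=e^{-i\omega t}u$. Then
\[
a=\int f_\tau\,a_0(u_t)\,dt\,,\qquad
\big(u,B_\tau\theta(\omega/\Lambda)u\big)=\int f_\tau\,\big(u_t,B_0\theta(\omega/\Lambda)u_t\big)\,dt\,.
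\]
Replace each of $z_\eta$, $z_{1-\eta}$ and $z_*$ by its root mean square along $u_t$, with weight $f_\tau$. By the Cauchy--Schwarz and Minkowski inequalities, Eqs.~(\ref{eq:CS}) and (\ref{eq:small}) survive the time average, with $a$ in place of $a_0$. The bounds on the sums over $j$ also survive, because time evolution preserves orthonormality.

Put $z=\min(z_\eta,\epsilon\sqrt a)$ and $z'=z_{1-\eta}+z_*$. Collect all the trace-class terms into a quantity $v(u)\geq0$, and recall that $\sum_j|(u_j,Ru_j)|\leq\|R\|_1$. We have shown that
\[
b\leq\sqrt a\,(z+z')+v\,,\qquad z\leq\epsilon\sqrt a\,.
\]
For any orthonormal family, moreover,
\[
\sum z^2\leq4\kappa\ln\Lambda+O(1)\,,\qquad
\sum z'^2\leq8\epsilon^3\ln\Lambda+O(1)\,,\qquad
\sum v=O(1)\,.
\]

Modes with $a=0$ have $\delta=0$. For the others $\delta=b^2/(a+\sqrt{a^2-b^2})$, and there are two cases.

If $b\leq(1+\epsilon)\sqrt a\,z$, then $b\leq2\epsilon a$, and so
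\[
\delta\leq\frac{(1+\epsilon)^2}{2-4\epsilon^2}\,z^2\,.
\]
Otherwise $b\leq(2/\epsilon)(\sqrt a\,z'+v)$. Multiplying by $b/a\leq1$ gives
\[
\frac{b^2}a\leq\frac2\epsilon\,\frac{b\,z'}{\sqrt a}+\frac{2v}\epsilon
\leq\frac{b^2}{2a}+\frac{2z'^2}{\epsilon^2}+\frac{2v}\epsilon\,,
\]
and hence $\delta\leq b^2/a\leq4z'^2/\epsilon^2+4v/\epsilon$.

Summing over the modes and using Eq.~(\ref{eq:modes}), we obtain
\begin{equation}
\langle Q_\tau\rangle\geq-\left[\frac{(1+\epsilon)^2}{1-2\epsilon^2}\,\kappa+16\epsilon\right]\ln\Lambda-O(1)\,.
\label{eq:final}
\end{equation}
Since $\ln\Lambda=(1+\epsilon)\ln(1/\tau)+O(1)$ and $\epsilon$ is arbitrary, this proves Eq.~(\ref{eq:STQI}).

For the spatial average, take $\tau=0$ and let $\Lambda\geq2M$ be the momentum cutoff. The modes then satisfy $\theta(\omega/\Lambda)u=u$, so there is no high-frequency part, and no time average is needed. Equation~(\ref{eq:final}) again holds, now for $\langle Q_0\rangle$.

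\subsection{States Which Attain the Logarithm}

It remains to construct states which reach the coefficient $\kappa$. As in Ref.~\cite{FHR}, we use pairs with almost opposite momenta. The difference is that the pair amplitude is matched to $F$.

Take $\Lambda=1/\tau$, or let $\Lambda$ be the momentum cutoff if $\tau=0$. Now let $\chi=\theta(2\omega/\Lambda)-\theta(\omega)$. With $\eta\in C_0^\infty(\{F>0\})$ and $0\leq\eta\leq1$, define
\[
K=-\sum_{i,j=1}^3\frac{\chi\,n_i}\omega\;e_{ij}({\bf x})\;\frac{n_j\,\chi}\omega\,,\qquad
e_{ij}=\frac{\eta}{8F}\,\big(\delta_{ij}\nabla^2F-\partial_i\partial_jF\big)\,.
\]
This is a real symmetric HS operator. Squeeze each of its real eigenmodes, so that $\sinh r\cosh r$ equals the eigenvalue. The result is a normalizable state with pair kernel $K$, and with $\gamma\leq K^2$. It contains only momenta up to $\Lambda$, so it is also Hadamard. Since $A_\tau\geq0$,
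\[
\langle Q_\tau\rangle\leq\Tr(KA_\tau K)+{\rm Re}\,\Tr(B_\tau K)\,.
\]

Write each trace, using Eq.~(\ref{eq:kernels}), as an integral over one momentum ${\bf k}$ with $1\leq\omega\leq\Lambda$, and over the momentum transfers. The transfers are weighted by the rapidly decreasing functions $\hat F$ and $\hat e_{ij}$. Expand the other factors to their lowest nonvanishing order in the transfers, and replace $\hat f$ by 1. The error is bounded by $\omega^{-4}+\tau\omega^{-2}$ times a polynomial in the transfers, so its integral is $O(1)$.

What remains is the phase-space integral of the leading symbols. These are $F\omega$ for $A_\tau$, $S/(4\omega)$ for $B_\tau$, and $-\eta S/(8F\omega^2)$ for $K$. Therefore
\[
\langle Q_\tau\rangle\leq\frac{\ln\Lambda}{2\pi^2}\int\Big(\frac{\eta^2}{64}-\frac\eta{32}\Big)\frac{\overline{S^2}}F\,d^3x+O(1)\,.
\]
As $\eta$ increases to 1 on $\{F>0\}$, the coefficient of $\ln\Lambda$ tends to $-\kappa$. Together with Eq.~(\ref{eq:final}), this proves both limits in Eq.~(\ref{eq:limit}).

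The coefficient has a geometrical meaning, which was not used in the proof. Where $F>0$, the operator $Q_0$ is formally the Hamiltonian of the field in the static metric $-F^2dt^2+d{\bf x}^2$. In terms of the curvature of that metric, Eq.~(\ref{eq:kappa}) reads
\[
\kappa=\frac1{16\pi^2}\int F\Big[\frac{R_{abcd}R^{abcd}-R_{ab}R^{ab}}{180}+\frac{R^2}{72}\Big]d^3x\,.
\]
The bracket is the heat-kernel coefficient which controls the logarithmic divergence of the vacuum energy \cite{BD}.

\section{Conclusions}

The best constants in the 4D worldline QI, Eq.~(\ref{eq:QI}), are those of Eq.~(\ref{eq:best}) for the massless scalar, EM, and Dirac fields. They are approached by states which resemble the Milne vacuum. The same bounds hold for massive fields, and the family in Eq.~(\ref{eq:family}) gives further gains for particular sampling functions.

Spatial averaging has a much larger effect. For the massless scalar field it changes the dependence on the sampling time from $\tau^{-4}$ to $\ln(L/\tau)$, with the exact coefficient given by Eq.~(\ref{eq:kappa}). Purely spatial QIs do not exist in 4D, but for this field they fail only by a logarithm.

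\subsection{Future Directions}

We have not found the optimal worldline bound for each individual $g$. Equation~(\ref{eq:U4}) holds for any smooth clock, and clocks other than the powers of $g$ used here may do better.

The constant $C'$ in Eq.~(\ref{eq:STQI}) has been shown to be finite, but it has not been evaluated. An explicit formula which interpolates between $\tau\ll L$ and $\tau\gg L$ is still wanted. So are the analogues of $\kappa$ for the EM and Dirac fields.

The known constraints on wormholes rest on worldline QIs \cite{FRWH}, and a spacetime-averaged bound might strengthen them. Our proof uses flat time slices, however, and worse divergences occur on slices with nonzero extrinsic curvature \cite{Helfer,FHR}. How much of the logarithmic bound survives in curved spacetime is an open question.

\end{document}
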